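\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Bishop-Phelps-Bollob\'{a}s property]{A short proof of
the Bishop-Phelps-Bollob\'{a}s property for operators from $C(K)$ into $C(S)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof that the pair $(C(K),C(S))$ has the
Bishop-Phelps-Bollob\'{a}s property for operators, for all compact Hausdorff spaces
$K$ and $S$. The norm attaining approximation of an operator $T$ is the sum of one
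explicit series, built at a point of continuity of $s\mapsto\|T^*\delta_s\|$. The
method applies to real and to complex scalars, and it gives the optimal function
$\eta(\eps)=\eps^2/2$ for $0<\eps\le1$.
\end{abstract}

\maketitle

\section{Introduction}

The norm attaining functionals are dense in the dual of every Banach space, by a
1961 theorem of E.~Bishop and R.~Phelps \cite{BP}. B.~Bollob\'{a}s \cite{Bol} added
that a functional and a vector which almost norms it can be corrected
simultaneously. We recall the sharp form of his result for comparison only, since
our proofs do not use it. As usual, $B_X$ is the closed unit ball of a Banach space
$X$, $S_X$ is its unit sphere and $X^*$ is its dual.

\begin{theorem}[{\cite[Corollary~2.4]{CKMMR}}]
Let $0<\eps<2$. If $x\in B_X$ and $x^*\in B_{X^*}$ satisfy
$\re x^*(x)>1-\eps^2/2$, then there are $y\in S_X$ and $y^*\in S_{X^*}$ with
$y^*(y)=1$, $\|y-x\|<\eps$ and $\|y^*-x^*\|<\eps$.
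\end{theorem}

The corresponding property for operators is due to M.D.~Acosta, R.M.~Aron,
D.~Garc\'{\i}a and M.~Maestre \cite{AAGM}. We write $\mathcal{L}(X,Y)$ for the space
of bounded linear operators from $X$ into $Y$.

\begin{definition}
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'{a}s property
for operators} (\emph{BPBp}) if for each $\eps>0$ some $\eta(\eps)>0$ has the
following property. For all $T\in S_{\mathcal{L}(X,Y)}$ and $x_0\in S_X$ with
$\|Tx_0\|>1-\eta(\eps)$, one can find $R\in S_{\mathcal{L}(X,Y)}$ and $x_1\in S_X$
such that
$$
\|Rx_1\|=1,\qquad \|x_1-x_0\|<\eps \qquad\text{and}\qquad \|R-T\|<\eps .
$$
\end{definition}

Let $K$ and $S$ be compact Hausdorff spaces. In the real case, J.~Johnson and
J.~Wolfe \cite{JoWo} showed that norm attaining operators are dense in
$\mathcal{L}(C(K),C(S))$. Acosta et al.\ \cite[Theorem~2.5]{ABC} improved this to the
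BPBp, with $\eta(\eps)=\eps^2/432$. The complex case was settled in 2026, by
D.~Garc\'{\i}a, M.~Maestre and D.L.~Rodr\'{\i}guez-Vidanes \cite{GMR} for density and
by S.~Dantas and H.~del R\'{\i}o \cite{DR} for the BPBp. Other arguments are available
under additional hypotheses. S.K.~Kim and H.J.~Lee \cite{KL} treat real scalars and
metrizable $K$ by correcting a single functional $T^*\delta_s$ and extending the
correction with a retraction due to Y.~Benyamini. For extremally disconnected $S$,
the BPBp holds with $\eta(\eps)=\eps^2/2$ for every domain space \cite{ADLM}.

The proofs for general $K$ and $S$ all follow the scheme of \cite{JoWo}. A first
lemma modifies the operator so that, over an open subset of $S$, its representing
measures are carried by a set where the new function has modulus one. A second lemma
reduces the gap between the norm of the operator and its value at that function by a
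fixed factor. This lemma is iterated, each time with a new operator and a new point
of $S$, and the limit is normalized.

Our aim is to prove the theorem of \cite{ABC} without either lemma. The idea is to
begin by choosing a point $s_0$ at which $s\mapsto\|T^*\delta_s\|$ is continuous. At
such a point, every absolutely continuous correction of the measure $T^*\delta_{s_0}$
within the unit ball extends to a correction of $T$ within the unit ball, with
arbitrarily small loss in the distance. What remains is a computation with one
measure. Section~\ref{sec:real} contains the whole proof. It uses only Baire's
theorem, Urysohn's lemma and basic facts on regular measures, for which see
\cite{Rudin}. In section~\ref{sec:complex} we adapt the last computation to complex
scalars and check that the resulting function $\eta$ is optimal.

Several ingredients come from earlier work. The lower semicontinuity of the
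variation, and perturbations by continuous multipliers cut off with Urysohn
functions, appear in \cite{JoWo,ABC}. They are used in \cite[Lemma~1.3]{GMR} and
\cite{DR} in a form close to ours, including the passage from a weight $\varphi$ to
$1-\varphi$. The plan of correcting one functional and then extending is that of
\cite{KL}. Continuity points of semicontinuous functions were used for operators from
$L_1(\mu)$ into $C(K)$ in \cite{CKLM}. What we add is the extension result,
Lemma~\ref{lem:extension}, and its use in place of the iteration.

\section{Operators between real spaces of continuous functions}
\label{sec:real}

From now on, $K$ and $S$ are non-empty compact Hausdorff spaces. The scalars may be
real or complex until we reach Theorem~\ref{thm:real}. We identify $C(K)^*$ with the
regular Borel measures on $K$. If $\mu$ is such a measure and $w\in L_1(|\mu|)$, then
$w\mu$ is the measure with density $w$ with respect to $\mu$, so that
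$\|w\mu\|=\int_K|w|\,d|\mu|$. Every $A\in\mathcal{L}(C(K),C(S))$ satisfies
\begin{equation}\label{eq:norm}
\|A\|=\sup_{f\in B_{C(K)}}\,\sup_{s\in S}|[Af](s)|=\sup_{s\in S}\|A^*\delta_s\|,
\end{equation}
where $\delta_s$ is evaluation at $s$. For the operator named $T$ we abbreviate
$\mu_s:=T^*\delta_s$.

The first lemma selects the point at which the new operator will attain its norm.

\begin{lemma}\label{lem:point}
Let $T\in\mathcal{L}(C(K),C(S))$. Every non-empty open set $U\subset S$ contains a
point $s_0$ at which all the functions $s\mapsto\|\varphi\mu_s\|$, with
$\varphi\in C(K)$, are continuous.
\end{lemma}

\begin{proof}
These functions are lower semicontinuous on $S$, because
$$
\|\varphi\mu_s\|=\sup\bigl\{|[T(\varphi f)](s)|\,:\,f\in B_{C(K)}\bigr\}.
$$
In particular the sets $G_q:=\{s:\|\mu_s\|>q\}$, $q\in\mathbb{Q}$, are open, so their
boundaries are nowhere dense. By Baire's theorem, some $s_0\in U$ lies in none of
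these boundaries. For every rational $q>\|\mu_{s_0}\|$ we then have
$s_0\notin\overline{G_q}$, that is, $\|\mu_s\|\le q$ near $s_0$. Hence
$s\mapsto\|\mu_s\|$ is upper semicontinuous at $s_0$. If $\varphi\in B_{C(K)}$, which
we may assume by homogeneity, then
$$
\|\varphi\mu_s\|=\|\mu_s\|-\bigl\|(1-|\varphi|)\mu_s\bigr\|
$$
is upper semicontinuous at $s_0$ as well.
\end{proof}

The next result extends a correction of $\mu_{s_0}$ to a correction of $T$. Here and
below, $\|\cdot\|_1$ is the norm of $L_1(|\mu_{s_0}|)$.

\begin{lemma}\label{lem:extension}
Let $\|T\|\le1$ and let $s_0$ be as in Lemma~\ref{lem:point}. If
$w\in L_1(|\mu_{s_0}|)$ satisfies $\|w\|_1\le1$ and $\|w-1\|_1<\eps$, then there is
$R\in\mathcal{L}(C(K),C(S))$ such that
$$
\|R\|\le1,\qquad \|R-T\|<\eps\qquad\text{and}\qquad R^*\delta_{s_0}=w\mu_{s_0}.
$$
\end{lemma}

\begin{proof}
Since $C(K)$ is dense in $L_1(|\mu_{s_0}|)$, we may pick
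$\varphi_1,\varphi_2,\ldots\in C(K)$ with $\|\varphi_n\|_1<1$ and
$\|w-1\|_1+2\sum_{n\ge1}\|\varphi_n-w\|_1<\eps$. Put $\varphi_0:=1$. By the triangle
inequality $\sum_{n\ge1}\|\varphi_n-\varphi_{n-1}\|_1<\eps$, so there are numbers
$\eps_n>\|\varphi_n-\varphi_{n-1}\|_1$ with $\sum_{n\ge1}\eps_n<\eps$.

For each $n\ge1$, the inequalities
\begin{equation}\label{eq:near}
\|\varphi_n\mu_s\|<1\qquad\text{and}\qquad
\|(\varphi_n-\varphi_{n-1})\mu_s\|<\eps_n
\end{equation}
hold at $s=s_0$, hence on a neighborhood of $s_0$. Urysohn's lemma gives a continuous
$g_n:S\longrightarrow[0,1]$ such that $g_n(s_0)=1$ and \eqref{eq:near} holds wherever
$g_n(s)>0$. Replacing $g_n$ by the product $g_1\cdots g_n$ and putting $g_0:=1$, we
may assume that $g_0\ge g_1\ge g_2\ge\cdots$. Define
$$
Rf:=Tf+\sum_{n=1}^\infty g_n\,T\bigl((\varphi_n-\varphi_{n-1})f\bigr)
\qquad\bigl(f\in C(K)\bigr).
$$
By \eqref{eq:norm} and \eqref{eq:near}, the $n$-th term of the series is an operator
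of norm at most $\eps_n$. So the series converges in $\mathcal{L}(C(K),C(S))$ and
$\|R-T\|<\eps$.

Let $R_N$ be the operator obtained by stopping the series at $n=N$. Summation by
parts gives
$$
R_N^*\delta_s=\sum_{n=0}^{N-1}\bigl(g_n(s)-g_{n+1}(s)\bigr)\varphi_n\mu_s
+g_N(s)\,\varphi_N\mu_s\qquad(s\in S).
$$
This is a convex combination, in which $\varphi_n\mu_s$ has a non-zero coefficient
only if $g_n(s)>0$. In that case $\|\varphi_n\mu_s\|\le1$, by \eqref{eq:near} for
$n\ge1$ and by $\|T\|\le1$ for $n=0$. Thus $\|R_N\|\le1$ for all $N$, and so
$\|R\|\le1$. Finally, $R_N^*\delta_{s_0}=\varphi_N\mu_{s_0}$ converges to
$w\mu_{s_0}$.
\end{proof}

We can now prove the main result. It contains \cite[Theorem~2.5]{ABC} together with
its constant: indeed, $\frac12\min\{\eps,1\}^2\ge\eps^2/432$ for $0<\eps\le2$, and
for $\eps>2$ any norm attaining pair of norm one will do.

\begin{theorem}\label{thm:real}
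For all compact Hausdorff spaces $K$ and $S$, the pair of real spaces $(C(K),C(S))$
has the BPBp with $\eta(\eps)=\frac12\min\{\eps,1\}^2$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1$. Let $\|T\|=\|f_0\|=1$ and $\|Tf_0\|>1-\eps^2/2$, and
fix $0<r<\eps$ with $\|Tf_0\|>1-r^2/2$. The continuous function
\begin{equation}\label{eq:h}
h:=\frac{f_0}{\max\{|f_0|,\,1-r\}}
\end{equation}
satisfies $|h|\le1$ and $|h-f_0|=|h|\bigl(1-\max\{|f_0|,1-r\}\bigr)\le r<\eps$.

After multiplying $T$ by a scalar of modulus one, the open set
$\{s:[Tf_0](s)>1-r^2/2\}$ is not empty. Choose $s_0$ in it by Lemma~\ref{lem:point}.
Write $\mu:=\mu_{s_0}=\theta|\mu|$, where $\theta:K\longrightarrow\{-1,1\}$ is a Borel
function, and put
$$
D:=\{t\in K:\theta(t)f_0(t)\ge1-r\},\qquad c:=|\mu|(D).
$$
Since $|\mu|(K\setminus D)\le1-c$, we have
$$
1-\frac{r^2}{2}<\int_K\theta f_0\,d|\mu|\le c+(1-r)(1-c)=1-r(1-c),
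$$
so $1-c<r/2$ and, in particular, $c>0$. Let $w:=\chi_D/c$. As $h=\theta$ on $D$,
$$
\|w\|_1=\int_K hw\,d\mu=1\qquad\text{and}\qquad
\|w-1\|_1=(1-c)+|\mu|(K\setminus D)\le2(1-c)<\eps .
$$
The operator $R$ given by Lemma~\ref{lem:extension} satisfies $\|R\|\le1$,
$\|R-T\|<\eps$ and $[Rh](s_0)=\int_Khw\,d\mu=1$. Therefore
$\|Rh\|=\|R\|=\|h\|=1$.
\end{proof}

\section{Complex scalars and the optimal function $\eta$}
\label{sec:complex}

Both lemmas hold for complex scalars, so only the choice of $w$ has to change. We
obtain the theorem of \cite{DR} with the same function $\eta$ as in the real case. As
in \cite{GMR,DR}, the phase is controlled by the Cauchy-Schwarz inequality.

\begin{theorem}\label{thm:complex}
For all compact Hausdorff spaces $K$ and $S$, the pair of complex spaces
$(C(K),C(S))$ has the BPBp with $\eta(\eps)=\frac12\min\{\eps,1\}^2$.
\end{theorem}

\begin{proof}
Choose $r$, $h$ and $s_0$ as in the previous proof, now with
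$\re\,[Tf_0](s_0)>1-r^2/2$. Write $\mu:=\mu_{s_0}=\theta|\mu|$, where $\theta$ is a
Borel function of modulus one, and put $z:=\theta h$,
$$
D:=\{t\in K:|f_0(t)|\ge1-r,\ \re z(t)\ge0\},\qquad c:=|\mu|(D),\qquad
b:=\int_D\re z\,d|\mu| .
$$
By \eqref{eq:h}, on $D$ we have $|z|=1$ and $\re(\theta f_0)\le\re z$, while
$\re(\theta f_0)\le1-r$ outside $D$. Hence
\begin{equation}\label{eq:b}
1-\frac{r^2}{2}<b+(1-r)(1-c).
\end{equation}
Since $b\le c$, this gives $1-c<r/2$ again. Let $w:=\overline{z}\chi_D/c$, so that
$\|w\|_1=\int_Khw\,d\mu=1$. By the Cauchy-Schwarz inequality and \eqref{eq:b},
$$
\Bigl(\int_D|w-1|\,d|\mu|\Bigr)^2\le c\int_D|w-1|^2\,d|\mu|=1-2b+c^2
<\bigl(r-(1-c)\bigr)^2 .
$$
As $|\mu|(K\setminus D)\le1-c<r$, it follows that $\|w-1\|_1<r<\eps$.
Lemma~\ref{lem:extension} finishes the proof as before.
\end{proof}

The last result transfers the two-dimensional example \cite[Example~2.5]{CKMMR} to
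our setting.

\begin{proposition}
Suppose that $K$ has at least two points and let $0<\eps\le1$. Then, for real or
complex scalars, no value $\eta(\eps)>\eps^2/2$ is admissible for the pair
$(C(K),C(S))$.
\end{proposition}

\begin{proof}
Take distinct points $t_1,t_2\in K$ and a continuous
$f_0:K\longrightarrow[1-\eps,1]$ with $f_0(t_1)=1-\eps$ and $f_0(t_2)=1$. Let
$\mu:=\frac{\eps}{2}\delta_{t_1}+(1-\frac{\eps}{2})\delta_{t_2}$, and let $Tf$ be the
constant function with value $\int_Kf\,d\mu$. Then $\|T\|=\|f_0\|=1$ and
$\|Tf_0\|=1-\eps^2/2$.

Suppose that $\|Rh\|=\|R\|=\|h\|=1$ and $\|h-f_0\|<\eps$. For some $s\in S$, the
measure $\nu:=R^*\delta_s$ satisfies $\bigl|\int_Kh\,d\nu\bigr|=\|\nu\|=1$. Since
$|h(t_1)|<1$, this forces $\nu(\{t_1\})=0$. Consequently,
\begin{equation*}
\|R-T\|\ge\|\nu-\mu\|
=\frac{\eps}{2}+\Bigl\|\nu-\Bigl(1-\frac{\eps}{2}\Bigr)\delta_{t_2}\Bigr\|
\ge\eps.\qedhere
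\end{equation*}
\end{proof}

\end{document}
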